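\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bra{\langle}
\def\ket{\rangle}
\def\rmid{{\rm I}}
\def\qed{\hfill QED\medskip}
\def\pf{\noindent{\bf Proof:} }

\title{A Short Proof of Extremality for the \\ Haagerup--Musat--Ruskai Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haagerup, Musat and Ruskai studied unital quantum channels on $M_d({\bf C})$, $d\geq 3$, with $d$ Kraus operators proportional to $t\,|e_m\ket\bra e_m|\oplus V_m$, where $V_m$ is unitary and $t\in(-1,1)$. Their main theorem on this class concerns a permutation invariant choice of $V_m$. Unless $t=\frac{-1}{d-1}$, the channel is extreme among both the unital and the trace-preserving completely positive maps, and is not factorizable. We give a one-page proof, valid for all $d\geq3$ at once, which consists of summing a single product formula over each of its two indices. We then deduce that almost every channel in the class is extreme for every $t\in(-1,1)$, including the exceptional value.
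\end{abstract}

\tableofcontents

\section{Introduction}

A completely positive map on $M_d({\bf C})$ is called UCP if it is unital, CPT if it preserves the trace, and UCPT if it has both properties. Each of these three sets is convex. Unitary conjugations are extreme in all of them, but for $d\geq 3$ the UCPT maps have other extreme points as well; see \cite{LS,MW,Ohno} and, for more recent examples, \cite{DDD}. By a theorem of Choi \cite{Choi}, extremality among the UCP or CPT maps amounts to the linear independence of the pairwise products of the Kraus operators. This is easy to test for one channel, but can be laborious for a family defined in every dimension.

Building on a proposal of Ruskai \cite{Rusk}, Haagerup, Musat and Ruskai \cite{HMR} introduced a large class of UCPT maps with $d$ Kraus operators and a parameter $t\in(-1,1)$. Their treatment rests on one ``key example'', which they showed to be extreme when $t\neq\frac{-1}{d-1}$ \cite[Theorem 3.11]{HMR}. (We use the numbering of the arXiv version.) The proof is given in Sections 4.1--4.5 of their paper. It passes to auxiliary matrices, separates their symmetric and skew-symmetric parts, and arrives at eigenvalue problems for two matrices of order $\binom d2$. Five eigenspaces are then constructed and matched with representations of the symmetric group. The case $d=3$ needs its own argument. We are not aware of any other proof.

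Here we show instead that the $d^2$ products \emph{span} $M_d({\bf C})$. Off the diagonal, each product of two distinct Kraus operators is a combination of constant rows, constant columns and a single matrix unit. Summing over one index removes the matrix unit and lets us solve for the rows and columns, after which the matrix units can be read off. No eigenvalues, representations or distinctions between dimensions are needed.

Three of our ingredients are already in \cite{HMR}: diagonal entries may be ignored (Proposition 3.2 there), the entries of the products can be listed, and the sum of all products gives the all-ones matrix off the diagonal (both in Section 4.2). We prove each of them again. Sums over one index also occur in \cite[Section 4.4]{HMR}, as dependence relations at special parameters. What is new is the form \eqref{product} of the products and its use in a spanning argument.

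Section~\ref{sect:class} defines the channels, states the main theorem, and derives generic extremality from it. Section~\ref{sect:key} contains the proof of the linear independence and a discussion of the excluded parameters. For completeness, Appendix~\ref{app:rank4} treats the other family in \cite{HMR}, which has Choi rank four and is unrelated to the main theorem.

\section{Extreme points from partial isometries}\label{sect:class}

\subsection{Definitions and known criteria}

Let $d\geq3$, let $e_1,\ldots,e_d$ be the standard basis of ${\bf C}^d$, and write $E_{jk}=|e_j\ket\bra e_k|$. Let $S=\sum_k E_{k,k+1}$, with indices taken mod $d$. For $t\in(-1,1)$ and unitaries $V_1,\ldots,V_d\in M_{d-1}({\bf C})$, put
\begin{equation}\label{tform}
A_m=S^{1-m}\begin{pmatrix}t&0\\0&V_m\end{pmatrix}S^{m-1},
\qquad
\Phi(\rho)=\frac{1}{d-1+t^2}\sum_{m=1}^d A_m^*\rho A_m .
\end{equation}
The $A_m$ are partial isometries when $t=0$. In general
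\begin{equation}\label{squares}
A_m^*A_m=A_mA_m^*=\rmid_d-(1-t^2)E_{mm}.
\end{equation}
These matrices sum to $(d-1+t^2)\rmid_d$, so $\Phi$ is UCPT.

A UCPT map $\Psi$ is \emph{factorizable} if
$\Psi(\rho)=({\rm id}\otimes\tau)\big({\bf U}^*(\rho\otimes \rmid_{\cal N}){\bf U}\big)$
for some von Neumann algebra ${\cal N}$ with a normal faithful tracial state $\tau$ and some unitary ${\bf U}\in M_d({\bf C})\otimes{\cal N}$. We then say that $\Psi$ has an exact factorization through $M_d({\bf C})\otimes{\cal N}$.

As in \cite{HMR}, two general criteria translate linear independence into properties of the channel. Let $\Psi(\rho)=\sum_{m=1}^rK_m^*\rho K_m$ be UCPT, with $K_1,\ldots,K_r$ linearly independent. (This last condition is automatic if the $r^2$ products $K_m^*K_n$ are independent.)
\begin{itemize}
\item[(A)] \cite[Theorem 5]{Choi} The map $\Psi$ is extreme among the UCP maps if and only if $\{K_m^*K_n\}_{m,n=1}^r$ is linearly independent. Passing to the adjoint map, $\Psi$ is extreme among the CPT maps if and only if $\{K_mK_n^*\}_{m,n=1}^r$ is linearly independent.
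\item[(B)] \cite[Corollary 2.3]{HM} If $r\geq2$ and $\{K_m^*K_n\}_{m,n=1}^r$ is linearly independent, then $\Psi$ is not factorizable.
\end{itemize}

\subsection{The key example}

Let $W=2|w\ket\bra w|-\rmid_{d-1}$, where $w\in{\bf C}^{d-1}$ is the unit vector with all entries $(d-1)^{-1/2}$. This is a real symmetric unitary matrix. The following is \cite[Theorem 3.11]{HMR}.

\begin{thm}\label{thm:key}
Let $d\geq3$ and $t\in(-1,1)$, and take $V_1=\cdots=V_d=W$ in \eqref{tform}. Then $A_m^*=A_m$. If $t\neq\frac{-1}{d-1}$, then
\begin{itemize}
\item[{\rm a)}] the $d^2$ matrices $A_mA_n$, $1\leq m,n\leq d$, are linearly independent;
\item[{\rm b)}] $\Phi$ is extreme among the UCP maps and among the CPT maps;
\item[{\rm c)}] $\Phi$ is not factorizable.
\end{itemize}
\end{thm}

The $A_m$ are real symmetric because $W$ is. Hence (b) and (c) follow from (a) by criteria (A) and (B). Part (a) is proved in Section~\ref{sect:key}.

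\subsection{Extremality is generic}

Theorem 3.8 of \cite{HMR} says that almost every channel \eqref{tform} is extreme, provided that there is one extreme example with all $V_m$ equal. For $t=\frac{-1}{d-1}$, such examples were found there only for odd $d$ and, by computer, for $d\leq7$. A change of sign supplies one in every dimension.

\begin{thm}\label{thm:generic}
Fix $d\geq3$, $t\in(-1,1)$ and a partition $I_1,\ldots,I_\kappa$ of $\{1,\ldots,d\}$. Given $(U_1,\ldots,U_\kappa)\in{\cal U}(d-1)^\kappa$, set $V_m=U_i$ for $m\in I_i$. For Haar almost every $(U_1,\ldots,U_\kappa)$, both $\{A_m^*A_n\}$ and $\{A_mA_n^*\}$ are linearly independent. Thus $\Phi$ is almost surely extreme among both the UCP and the CPT maps, and not factorizable.
\end{thm}

\pf Arrange the entries of each of the two families in a $d^2\times d^2$ matrix, and let $F(U_1,\ldots,U_\kappa)$ be the product of the two determinants. We must show that $F\neq0$ almost everywhere.

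If $t\neq\frac{-1}{d-1}$, then $F(W,\ldots,W)\neq0$ by Theorem~\ref{thm:key}. If $t=\frac{-1}{d-1}$, take every $U_i=-W$. Since $t\oplus(-W)=-\big((-t)\oplus W\big)$, the products are those of the key example with parameter $\frac{+1}{d-1}$, so $F(-W,\ldots,-W)\neq0$.

The rest is standard; compare \cite{FL} and \cite[Theorem 3.8]{HMR}. Let $\varphi(H_1,\ldots,H_\kappa)=(e^{iH_1},\ldots,e^{iH_\kappa})$ for Hermitian matrices $H_j$. This is a smooth map from a real vector space onto ${\cal U}(d-1)^\kappa$, which has the same dimension, so it takes Lebesgue null sets to Haar null sets. The function $|F\circ\varphi|^2$ is real analytic and not identically zero, and any such function on ${\bf R}^N$ has a null zero set \cite{Mit}. The image of this set under $\varphi$ is the zero set of $F$. \qed

This does not settle \cite[Conjecture 3.13]{HMR}, which asks for an example at $t=\frac{-1}{d-1}$ of the particular form $V_m=2|x\ket\bra x|-\rmid_{d-1}$. It shows that the conjecture is not needed for generic extremality.

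\section{Analysis of the key example}\label{sect:key}

\subsection{Structure of the products}

Put $s=\frac{2}{d-1}\in(0,1]$ and $f_m=\sum_{i\neq m}e_i$. The columns of $A_m$ are
\begin{equation}\label{columns}
A_me_m=t\,e_m,\qquad A_me_j=s f_m-e_j\quad(j\neq m).
\end{equation}
Let $R_m=\sum_kE_{mk}$ and $C_m=R_m^T$ be the matrices with ones in row $m$ and in column $m$, respectively, and zeros elsewhere. Let $J=\sum_mR_m=\sum_mC_m$ be the all-ones matrix. We write $X\equiv Y$ when $X-Y$ is diagonal.

\begin{lemma}
For $m\neq n$,
\begin{equation}\label{product}
\tfrac1s\,A_mA_n\;\equiv\;(s+t)(R_m+C_n)+R_n+C_m-sJ-(s+2t)E_{mn}.
\end{equation}
\end{lemma}

\pf Let $j\neq k$. The $(j,k)$ entry of $A_mA_n$ is $\bra A_me_j,A_ne_k\ket$. By \eqref{columns} and $s\bra f_m,f_n\ket=s(d-2)=2-s$, it equals
\[
\begin{array}{ll}
\bra sf_m-e_j,\,sf_n-e_k\ket=s(\delta_{jn}+\delta_{km}-s)\quad&\hbox{if } j\neq m,\ k\neq n,\\[3pt]
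\bra te_m,\,sf_n-e_k\ket=st&\hbox{if } j=m,\ k\neq n,\\[3pt]
\bra sf_m-e_j,\,te_n\ket=st&\hbox{if } j\neq m,\ k=n,\\[3pt]
\bra te_m,\,te_n\ket=0&\hbox{if } j=m,\ k=n.
\end{array}
\]
The corresponding entries on the right of \eqref{product} are $\delta_{jn}+\delta_{km}-s$, $t$, $t$ and $0$. \qed

\subsection{The products span $M_d({\bf C})$}

\noindent{\bf Proof of Theorem~\ref{thm:key}(a):} Let ${\cal S}$ be the span of the $d^2$ products $A_mA_n$. It suffices to show that ${\cal S}=M_d({\bf C})$. Note that ${\cal S}$ is closed under transposition, and that the hypothesis $t\neq\frac{-1}{d-1}$ means $s+2t\neq0$.

\smallskip
\emph{The diagonal.} Summing \eqref{squares} over $m$ gives $\rmid_d\in{\cal S}$. Since $t^2\neq1$, \eqref{squares} then gives $E_{mm}\in{\cal S}$ for each $m$. So we may work modulo diagonal matrices.

\smallskip
\emph{Rows and columns.} Fix $m$ and sum \eqref{product} over $n\neq m$. The terms $R_n$, $C_n$ and $E_{mn}$ sum to $J-R_m$, $J-C_m$ and $R_m-E_{mm}$. Using $(d-1)s=2$, we obtain
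\begin{equation}\label{onesum}
\tfrac1s\sum_{n:\,n\neq m}A_mA_n\;\equiv\;p\,R_m+q\,C_m+(s+t-1)J,
\end{equation}
where $p=1-s+(d-3)t$ and $q=d-1-s-t$. Summing this over $m$ gives
\begin{equation}\label{twosums}
\tfrac1s\sum_{m\neq n}A_mA_n\;\equiv\;(d-2)(s+2t)\,J .
\end{equation}
Hence $J\in{\cal S}$. By \eqref{onesum}, ${\cal S}$ therefore contains $pR_m+qC_m$, and also its transpose $qR_m+pC_m$. Since
\[
|p|\leq(1-s)+(d-3)=d-2-s<q,
\]
we have $p^2\neq q^2$, and so $R_m,C_m\in{\cal S}$ for every $m$.

\smallskip
\emph{Matrix units.} Every term of \eqref{product} other than $(s+2t)E_{mn}$ is now known to lie in ${\cal S}$. Thus $E_{mn}\in{\cal S}$ for all $m\neq n$, and ${\cal S}=M_d({\bf C})$. \qed

\subsection{The excluded values of $t$}

The same formulas show that the hypotheses on $t$ are needed. They also recover the statements of \cite{HMR} about the endpoints.

\begin{remark}
For $t=\frac{-1}{d-1}$ the products are linearly dependent, and $\Phi$ is extreme in neither the UCP nor the CPT maps.
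\end{remark}

\pf By \eqref{twosums}, $\sum_{m\neq n}A_mA_n$ is diagonal, and hence a linear combination of the $A_m^2$. To apply (A), it remains to check that the $A_m$ are independent. If $\sum_m x_mA_m=0$, the off-diagonal entries give $x_j+x_k=\sum_mx_m$ for all $j\neq k$. As $d\geq3$, all $x_j$ are equal, and then they vanish. \qed

\begin{remark}[{\cite[Remark 3.12]{HMR}}]
For $t=\pm1$, every $A_m^2$ equals $\rmid_d$. For $t=-1$ the set $\{A_mA_n\}_{m\neq n}$ is linearly independent, whereas for $t=1$ one has $\sum_n(A_mA_n-A_nA_m)=0$ for each $m$.
\end{remark}

\pf The first claim is \eqref{squares}. At $t=-1$ we still have $|p|<q$ and $s+2t\neq0$, so the $d^2-d$ products with $m\neq n$ span $M_d({\bf C})$ modulo the diagonal matrices. At $t=1$ we have $p=q$, so \eqref{onesum} shows that $\sum_n(A_mA_n-A_nA_m)$ is diagonal. It is also skew-symmetric, hence zero. \qed

\appendix

\section{The factorizable family of Choi rank four}\label{app:rank4}

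The following is \cite[Theorem 2.1]{HMR}. We use the same unitary and the same extremality criterion as that paper. The only change is that substitution replaces three determinants.

\begin{thm}
Let $\alpha,\beta\in{\bf C}$ with $|\alpha|^2+|\beta|^2=1$, and define $K_1,\ldots,K_4\in M_3({\bf C})$ by
\[
M(z)=\sum_{k=1}^4z_kK_k=
\begin{pmatrix}
\alpha z_1&-z_3&\beta z_2\\
z_4&0&z_1\\
-\bar\beta z_3&z_2&\bar\alpha z_4
\end{pmatrix}.
\]
Then $\Psi(\rho)=\frac12\sum_kK_k^*\rho K_k$ is UCPT and has an exact factorization through $M_3({\bf C})\otimes M_2({\bf C})$. If $|\alpha|^2\neq0,\frac12,1$, it is extreme among the UCPT maps.
\end{thm}

\pf The $6\times6$ matrix ${\bf U}=\left(\begin{smallmatrix}K_1&K_2\\K_3&K_4\end{smallmatrix}\right)$ acts as $\left(\begin{smallmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{smallmatrix}\right)$ on coordinates $1,6$ and as a signed permutation on the others, so it is unitary. The matrix units of $M_2({\bf C})$ are orthogonal with squared norm $\frac12$ for the normalized trace. Hence ${\bf U}$ factorizes $\Psi$, which is therefore UCPT.

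By the criterion of Landau and Streater \cite{LS}, $\Psi$ is extreme among the UCPT maps if the equations
\[
P:=\sum_{j,k}c_{jk}K_j^*K_k=0,\qquad Q:=\sum_{j,k}c_{jk}K_kK_j^*=0
\]
force all $c_{jk}=0$. The entries of $P$ and $Q$ are those of $M(z)^*M(z)$ and $M(z)M(z)^*$, with $\bar z_jz_k$ replaced by $c_{jk}$. Reading them off, we find:
\begin{itemize}
\item $P_{22}=Q_{22}=0$ gives $c_{33}=-c_{22}$ and $c_{44}=-c_{11}$. Then $P_{11}=-|\beta|^2(c_{11}+c_{22})$ and $Q_{11}=|\alpha|^2(c_{11}-c_{22})$.
\item $Q_{12}=Q_{23}=0$ gives $\beta c_{34}=-\beta c_{12}=\alpha c_{41}$. Then $P_{13}=(1-2|\alpha|^2)c_{41}$.
\item $P_{12}=P_{23}=0$ gives $\bar\alpha c_{24}=-\bar\alpha c_{13}=\beta c_{32}$. Then $Q_{31}=(2|\beta|^2-1)c_{32}$.
\end{itemize}
When $|\alpha|^2\neq0,\frac12,1$, all ten coefficients named here must vanish. Taking adjoints shows that $(\bar c_{kj})$ is also a solution, so the other six vanish too. \qed

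\end{document}
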